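\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{The Half-Plane Property and Matroidal Support:\\
       A Proof by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choe, Oxley, Sokal and Wagner proved that if a homogeneous polynomial has no
zero with all its variables in the open right half-plane, then its support
obeys the exchange axiom. In the multiaffine case the support is therefore the
set of bases of a matroid. We give a self-contained proof, about a page long,
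for arbitrary complex coefficients and arbitrary degrees. Give each variable
the weight $+1$ or $-1$. Then a differentiation either annihilates the
polynomial or lowers its weighted degree by at most one, and for the right
choice of weights this yields the exchange axiom at once. The method also
gives proofs, a few lines each, of the same-phase theorem, of Br\"and\'en's
theorem on jump systems, and of the Br\"and\'en--Huh theorem on Rayleigh
polynomials.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification:} Primary 05B35; Secondary 30C15, 94C05.

\section{Introduction}\label{sec.intro}

Suppose that each edge $e$ of a connected graph $G$ is an electrical component
with admittance $x_e$, and let $T_G(x)$ be the spanning-tree polynomial of $G$.
By Kirchhoff's formula, the impedance between the two ends of $e$ is
$(\partial T_G/\partial x_e)/T_G$. Now make each edge a capacitor or an
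inductor, so that $x_e$ is a positive multiple of $t$ or of $1/t$, where $t$ is
the complex frequency. The network is passive, so its impedance has nonnegative
real part whenever $\re t>0$. At high frequency, such a function can neither
grow faster than $t$ nor decay faster than $1/t$. Thus differentiating $T_G$
changes its degree in $t$ by at most one. We shall see that this familiar fact
of circuit theory accounts for the basis exchange axiom, both for $T_G$ and for
every homogeneous polynomial with the same zero-free region.

Write $H=\{z\in\C:\re z>0\}$. A polynomial
$P(x)=\sum_{\alpha\in\N^n}a_\alpha x^\alpha$ with complex coefficients has the
\emph{half-plane property} if it has no zero in $H^n$. (In particular, we
exclude the zero polynomial.) Its \emph{support} is
$\supp P=\{\alpha:a_\alpha\neq0\}$. Let $e_1,\dots,e_n$ be the standard unit
vectors. The theorem we wish to prove is the following.

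\begin{theorem}[Choe, Oxley, Sokal and Wagner {\cite[Theorem 7.2]{COSW}}]
\label{thm.main}
Let $P$ be a homogeneous polynomial with the half-plane property. If
$\alpha,\beta\in\supp P$ and $\alpha_i>\beta_i$, then there is an index $j$
such that $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in\supp P$.
\end{theorem}

When $P$ is \emph{multiaffine}, that is, of degree at most one in each
variable, its support is a nonempty family of subsets of $\{1,\dots,n\}$, and
the conclusion is precisely the basis exchange axiom. So the theorem contains
the main result of \cite{COSW}:

\begin{corollary}[{\cite[Theorem 7.1]{COSW}}]\label{cor.matroid}
The support of a homogeneous multiaffine polynomial with the half-plane
property is the set of bases of a matroid.
\end{corollary}

Several proofs are known. The original one first shows that all the
coefficients have the same phase, settles degree two by an eigenvalue
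criterion, and then runs a double induction with three cases. Gurvits
\cite{Gurvits} obtained the theorem by studying the degree of $P$ in subsets of
the variables, with the help of the solution of the Lax conjecture. Wagner
\cite[Theorem 4.6]{Wagner} and Br\"and\'en and Huh
\cite[Lemma 2.22 and Theorem 2.23]{BH} proved versions for polynomials that
satisfy Rayleigh inequalities, by induction and by minimal counterexamples.

The simplest earlier proof that we know is due to Br\"and\'en
\cite[Theorem 3.2]{Branden}, and it covers inhomogeneous polynomials as well.
He inverts some variables to arrange that $\alpha\le\beta$. He then cuts the
support down to the box between $\alpha$ and $\beta$, by differentiating both
the polynomial and its reciprocal. Finally he takes a minimal counterexample,
degenerates it to a binomial by a scaling limit, and applies Hurwitz's theorem.

Our proof of Theorem~\ref{thm.main} uses none of these steps. It follows one
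chain of derivatives of $P$ down to a linear form, keeps track of one integer
along the way, and reads off the index $j$ from the linear form. It requires no
complex analysis beyond the fundamental theorem of algebra.

The two lemmas on which it rests are classical in substance. The first is the
Gauss--Lucas computation. It is a variant of \cite[Proposition 2.8]{COSW},
which is credited there in part to Koga, and the operators
$\partial/\partial x_i+\varepsilon$ appear in the remarks after that
proposition. The second is the bound on the growth of an impedance mentioned
above, which goes back to Brune \cite{Brune}. The substitution of multiples of
$t$ and $1/t$ for the variables occurs in Gregor's criterion
\cite[Proposition 5.1]{COSW}. It was also used by Anari, Liu, Oveis Gharan,
Vinzant and Vuong \cite{ALOVV} to prove a quantitative exchange inequality in
the multiaffine case. What we believe to be new is the degree count that leads
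from these lemmas to the theorem.

Section~\ref{sec.poly} proves the two lemmas, and Section~\ref{sec.support}
deduces Theorem~\ref{thm.main}. These two sections contain the whole proof and
use no result from the papers just cited. Section~\ref{sec.further} applies the
method to three related theorems, including the inhomogeneous one, and
Section~\ref{sec.open} recalls a question that it leaves open.

\section{Derivatives and weighted degrees}\label{sec.poly}

\subsection{Basic definitions}

For $\gamma\in\N^n$ put $|\gamma|=\sum_j\gamma_j$ and
$\partial^\gamma=\prod_j\partial_j^{\gamma_j}$, where
$\partial_j=\partial/\partial x_j$. The polynomials $\partial^\gamma P$,
including $P$ itself, are the \emph{derivatives} of $P$. We say that a
polynomial \emph{contains} a monomial if the coefficient of that monomial is
nonzero. Thus
\begin{equation}\label{eq.supp}
  \partial^\gamma P \text{ contains } x^\eta
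  \quad\Longleftrightarrow\quad \gamma+\eta\in\supp P .
\end{equation}
Given weights $w\in\{+1,-1\}^n$, the \emph{weight} of $x^\eta$ is
$\sum_jw_j\eta_j$. For $Q\not\equiv0$, the \emph{weighted degree} $\deg_wQ$ is
the largest weight of a monomial contained in $Q$.

\subsection{Two lemmas}

\begin{lemma}\label{lem.positive}
Let $P$ have the half-plane property, and let $Q$ be a derivative of $P$. Then
$\re\bigl(\partial_iQ\cdot\overline{Q}\bigr)\ge0$ on the closure of $H^n$, for
every $i$.
\end{lemma}

\begin{proof}
Let $F$ be any polynomial with the half-plane property. If we fix $x_j\in H$
for all $j\neq i$, then $F$ becomes a nonzero constant times a (possibly empty)
product $\prod_\ell(x_i-z_\ell)$ with $\re z_\ell\le0$. Hence
\begin{equation}\label{eq.logder}
  \re\frac{\partial_iF}{F}\;=\;\sum_\ell\re\frac{1}{x_i-z_\ell}\;\ge\;0
  \qquad\text{on } H^n .
\end{equation}
It follows that $(\partial_i+\varepsilon)F$ has the half-plane property for
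every $\varepsilon>0$. So, if $Q=\partial^\gamma P$, then
$Q_\varepsilon=\prod_j(\partial_j+\varepsilon)^{\gamma_j}P$ has the half-plane
property. By \eqref{eq.logder},
$\re\bigl(\partial_iQ_\varepsilon\cdot\overline{Q_\varepsilon}\bigr)\ge0$ on
$H^n$, and so on its closure. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem.degree}
Let $Q$ and $R$ be nonzero polynomials such that $\re(R\,\overline{Q})\ge0$ on
$H^n$. Then $|\deg_wR-\deg_wQ|\le1$ for every $w\in\{+1,-1\}^n$.
\end{lemma}

\begin{proof}
Put $k=\deg_wR-\deg_wQ$. The terms of largest weight in $Q$ form a nonzero
polynomial, and so do those in $R$. Choose $u\in(0,\infty)^n$ at which neither
of these two polynomials vanishes. For $t\in H$, the point
$x(t)=(u_1t^{w_1},\dots,u_nt^{w_n})$ lies in $H^n$, and
\[
  \frac{R(x(t))}{Q(x(t))}\;=\;\bigl(C+o(1)\bigr)\,t^k
  \qquad\text{as } |t|\to\infty ,
\]
where $C\neq0$. The left side has nonnegative real part. If $|k|\ge2$, then the
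argument of $Ct^k$ sweeps out an interval of length at least $2\pi$ as $t$
ranges over $H$. So $\re(Ct^k)<0$ on some ray in $H$, and we get a
contradiction far out on that ray.
\end{proof}

Taking $R=\partial_iQ$, we obtain the fact described in the Introduction.

\begin{corollary}\label{cor.drop}
Let $P$ have the half-plane property, and let $Q$ be a derivative of $P$ with
$\partial_iQ\not\equiv0$. Then $\deg_w\partial_iQ\ge\deg_wQ-1$ for every
$w\in\{+1,-1\}^n$.
\end{corollary}

\section{Matroidal support}\label{sec.support}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\mu$ be the coordinatewise minimum of $\alpha$ and $\beta$. Since $P$ is
homogeneous, $|\alpha-\mu|=|\beta-\mu|$; call this number $d$. Put $w_j=+1$ if
$\alpha_j<\beta_j$, and $w_j=-1$ otherwise. The polynomial $\partial^\mu P$
contains $x^{\beta-\mu}$, which involves only variables of weight $+1$. Hence
\[
  \deg_w\partial^\mu P\;\ge\;d .
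\]
Since $\alpha_i>\beta_i$, we have $\mu\le\alpha-e_i$. So
$L=\partial^{\alpha-e_i}P$ is obtained from $\partial^\mu P$ by $d-1$
differentiations. None of them gives zero, because
$\partial_iL=\partial^\alpha P\not\equiv0$. By Corollary~\ref{cor.drop},
\[
  \deg_wL\;\ge\;d-(d-1)\;=\;1 .
\]
But $L$ is a linear form, so it contains a variable $x_j$ of weight $+1$. Then
$\alpha_j<\beta_j$, and $\alpha-e_i+e_j\in\supp P$ by \eqref{eq.supp}.
\end{proof}

\noindent{\bf Remarks.}
1. The smallest multiaffine failure of the exchange axiom is $P=x_1x_2+x_3x_4$.
With $w=(-1,-1,+1,+1)$ we have $\deg_wP=2$ and $\deg_w\partial_2P=-1$, in
violation of Corollary~\ref{cor.drop}.

\smallskip
2. For Corollary~\ref{cor.matroid} alone, a single application of
Lemma~\ref{lem.degree} is enough, and Lemma~\ref{lem.positive} is not needed.
Let $P$ have degree $r$, let $A,B\in\supp P$, and let $i\in A\setminus B$.
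Write $P=U+x_iV$, where $U$ and $V$ do not involve $x_i$. Then
$\re(U\overline{V})\ge0$ on $H^n$, since otherwise $x_i=-U/V$ would give a zero
of $P$ in $H^n$. By continuity, the inequality persists when we set the
variables outside $A\cup B$ to zero. Use the weight $+1$ on $A$ and $-1$
elsewhere. Now $V$ contains $x^{A\setminus\{i\}}$, of weight $r-1$, and
$U\not\equiv0$ because it contains $x^B$. So $U$ contains a monomial $x^D$
whose weight $r-2|D\setminus A|$ is at least $r-2$. As
$i\notin D\subseteq A\cup B$, this forces $D=(A\setminus\{i\})\cup\{j\}$ with
$j\in B\setminus A$. This is the form of the argument that is closest to
\cite{ALOVV}.

\section{Further consequences}\label{sec.further}

\subsection{The same-phase property}

The other necessary condition found in \cite{COSW} played no part above. It
follows directly from Lemma~\ref{lem.positive}.

\begin{theorem}[{\cite[Theorem 6.1]{COSW}}]
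If $P$ is homogeneous and has the half-plane property, then its nonzero
coefficients all have the same argument.
\end{theorem}

\begin{proof}
Choose $u\in(0,\infty)^n$ at which none of the finitely many nonzero
derivatives of $P$ vanishes. Let $Q$ be a derivative with
$\partial_iQ\not\equiv0$, and put $z=\partial_iQ(u)/Q(u)\neq0$. For $t\in H$,
homogeneity gives $z/t=\partial_iQ(tu)/Q(tu)$, which has nonnegative real part
by Lemma~\ref{lem.positive}. As $t\in H$ is arbitrary, $z$ is real and
positive. For $\alpha\in\supp P$, multiply these ratios along a chain of
derivatives from $P$ to the constant
$\partial^\alpha P=\alpha_1!\cdots\alpha_n!\,a_\alpha$. The result is that
$a_\alpha/P(u)>0$.
\end{proof}

\subsection{Inhomogeneous polynomials and jump systems}

A \emph{step} from $\alpha$ towards $\beta$ is a vector $\sigma=\pm e_i$ such
that $\alpha+\sigma$ is closer to $\beta$ than $\alpha$ is, in the $\ell^1$
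norm. A nonempty set $J\subseteq\Z^n$ is a \emph{jump system} \cite{BC} if, for
all $\alpha,\beta\in J$ and every step $\sigma$ from $\alpha$ towards $\beta$,
either $\alpha+\sigma\in J$ or $\alpha+\sigma+\tau\in J$ for some step $\tau$
from $\alpha+\sigma$ towards $\beta$. The homogeneous case of the next theorem
is \cite[Corollary 7.3]{COSW}. We keep the first step of Br\"and\'en's proof,
the inversion of variables, and replace the rest by one application of
Lemma~\ref{lem.degree}.

\begin{theorem}[Br\"and\'en {\cite[Theorem 3.2]{Branden}}]
The support of any polynomial $P$ with the half-plane property is a jump
system.
\end{theorem}

\begin{proof}
Let $\alpha,\beta\in\supp P$, and let $\sigma$ be a step from $\alpha$ towards
$\beta$. Substituting $1/x_j$ for $x_j$ and multiplying by $x_j^{\deg P}$
preserves the half-plane property and reflects the support in the $j$th
coordinate. So we may assume that $\alpha\le\beta$. Then $\sigma=e_i$ for some
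$i$, and $\delta=\beta-\alpha-e_i\ge0$.

Form $Q$ and $R$ from $\partial^\alpha P$ and $\partial^{\alpha+e_i}P$ by
setting $x_j=0$ whenever $\delta_j=0$. Then $Q$ has a nonzero constant term,
$R$ contains $x^\delta$, and $\re(R\,\overline{Q})\ge0$ on $H^n$ by
Lemma~\ref{lem.positive}. For $w=(-1,\dots,-1)$ we have $\deg_wQ=0$, so
$\deg_wR\ge-1$ by Lemma~\ref{lem.degree}. Hence $R$ contains either the
monomial $1$ or a variable $x_j$ with $\delta_j>0$. In the first case
$\alpha+e_i\in\supp P$. In the second, $\alpha+e_i+e_j\in\supp P$, and $e_j$ is
a step from $\alpha+e_i$ towards $\beta$.
\end{proof}

\subsection{Rayleigh polynomials}

Let $c>0$. Following \cite{BH}, call a polynomial with nonnegative coefficients
\emph{$c$-Rayleigh} if each of its derivatives $Q$ satisfies
\begin{equation}\label{eq.rayleigh}
  Q\cdot\partial_j\partial_kQ\;\le\;c\,\partial_jQ\cdot\partial_kQ
  \qquad\text{on }[0,\infty)^n,\text{ for all } j,k .
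\end{equation}
The chain of derivatives from Section~\ref{sec.support} works for these
polynomials too.

\begin{theorem}[Br\"and\'en and Huh {\cite[Theorem 2.23]{BH}}]
The conclusion of Theorem~\ref{thm.main} holds for every homogeneous
$c$-Rayleigh polynomial $P$.
\end{theorem}

\begin{proof}
Define $\mu$ and $L$ as in Section~\ref{sec.support}, and let $v$ be the
indicator vector of $\{j:\alpha_j<\beta_j\}$. Since $\partial^\mu P$ contains
$x^{\beta-\mu}$, it is positive at $v$. Suppose that $Q$ is a derivative of $P$
with $Q(v)>0$ and $\partial_kQ\not\equiv0$. On the region $x\ge v$ we have
$Q>0$, and \eqref{eq.rayleigh} says that $\partial_kQ/Q^c$ is nonincreasing in
each variable. This function is positive at $(1,\dots,1)$, and therefore at
$v$. Thus positivity at $v$ survives each differentiation on the way from
$\partial^\mu P$ to $L$. So the linear form $L$ is positive at $v$, and it
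contains a variable $x_j$ with $\alpha_j<\beta_j$.
\end{proof}

\section{An open question}\label{sec.open}

The inequality of Corollary~\ref{cor.drop} cannot distinguish one matroid from
another: it holds for every polynomial $P$ whose support is the set of bases of
a matroid. Indeed, if $B$ is a basis of largest weight and $i$ is not a loop,
then $\partial_iP$ contains $x^{B\setminus\{j\}}$ for some $j\in B$. The same
reasoning applies to the nonzero derivatives of $P$, whose supports are the
sets of bases of contractions. Yet not all matroids arise from the half-plane
property, since Br\"and\'en \cite{Branden} showed that the Fano matroid does
not. So the second half of \cite[Question 7.6]{COSW}, to which we know no
complete answer, calls for finer information than degrees.

\begin{question}
Which matroids occur as supports of polynomials with the half-plane property?
\end{question}

\end{document}
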